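\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\X{{\mathcal X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Liouville property of sparse random subsets of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt

{\textbf{Abstract.}}
We ask how small a set $\X\subset\Z^d$ may be if every discrete harmonic function which is bounded on $\X$ has to be constant. Buhovsky, Logunov, Malinnikova and Sodin proved that in the plane any set of density close to one has this property. They also showed that this fails for smaller densities, and that for $d\ge3$ it fails even for density one. We find the order of the critical density for random sets, in every dimension $d\geq 2$. Let each site $x$ belong to $\X$ independently with probability $p(x)$. If $\liminf|x|p(x)>d-1$, then almost surely every harmonic function which is bounded on $\X$ is constant. If $\limsup|x|p(x)$ is below a positive constant depending only on $d$, then almost surely some nonzero harmonic function vanishes on $\X$. The first statement rests on a supermartingale built from traces of quadratic forms, and the second one on counting sign changes.

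\medskip

\tableofcontents

\section{Introduction}

A bounded harmonic function on $\Z^d$ is constant, see \cite{H}. Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS} discovered that for $d=2$ the bound is not needed everywhere: it is enough to have it on a $(1-\varepsilon)$ portion of all large centred squares. Their paper also shows that neither the large density nor the dimension can be given up. The function $\sin(\pi x_1/2)e^{bx_2}$, with $e^b+e^{-b}=4$, is harmonic on $\Z^2$ and bounded on three quarters of it. The function
\begin{equation}
(3+2\sqrt2)^{x_3}(-1)^{x_1}1_{\{x_1=x_2\}}  \label{thin}
\end{equation}
is harmonic on $\Z^3$ and vanishes outside a plane. So for $d\ge3$ no condition on the density of a set can force the Liouville property. But these exceptional sets are very rigid, and one is led to the following problem. Does the Liouville theorem hold on a \emph{typical} set, in any dimension, and how sparse may that set be? The set is chosen first and the function may depend on it. So one has to control an infinite dimensional space of functions, with no growth restriction, on a single event of probability one.

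\smallskip

An elementary computation suggests the answer. Let $|x|$ be the $\ell^1$ norm, $B_k=\{|x|\le k\}$ and $S_k=\{|x|=k\}$. Suppose that each site of $S_k$ belongs to $\X$ independently with probability $p_k$. We fix $N$ and consider the functions on $B_N$ which are harmonic in $B_{N-1}$ and vanish on $\X\cap (B_N\setminus B_k)$. Let $m_k$ be the dimension of the space of their restrictions to $B_k$. By the maximum principle this space is identified with a subspace of $\R^{S_k}$, so there are $m_k$ sites of $S_k$ at which the values may be prescribed freely. These sites can be chosen independently of $\X\cap S_k$, and each one which falls in $\X$ removes one dimension. Hence $\E(m_{k-1})\le(1-p_k)\E(m_k)$ and
\begin{equation}
\P(m_n\ge1)\le \#S_N\times\prod_{k=n+1}^N(1-p_k).  \label{count}
\end{equation}
If $p_k=c/k$ with $c>d-1$, the right hand side tends to zero as $N\to\infty$. So a harmonic function which \emph{vanishes} on $\X$ is zero.

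Two things are missing from this argument. First, it says nothing about functions which are only bounded on $\X$. The linear systems involved may be extremely ill conditioned, as in any Cauchy problem for the Laplacian, and a dimension does not see this. Second, it cannot be reversed. For small $c$ there are many solutions in each ball, but nothing prevents them from vanishing on larger and larger neighbourhoods of the origin.

\smallskip

We overcome both difficulties and prove that the critical density is of order $1/|x|$ for every $d\ge2$; this is Theorem \ref{main} in Section \ref{sect-results}. For the first one we replace the dimension $m_k$ by a trace which counts the directions not yet controlled by the data. This trace decays almost as fast as in (\ref{count}), provided that we slowly increase the weight of the sites already visited. Balancing the decay against the growth of the weights gives a sampling inequality with a polynomial constant, Theorem \ref{sampling}. For the second one we pass to the dual problem and show that a sparse set supports no relation of large diameter between the values of harmonic functions.

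\smallskip

We know of no earlier result on this problem, nor of a place where it is stated in this form. The closest work is \cite{BLMS}, with its extension to periodic planar graphs by Bou-Rabee, Cooperman and Ganguly \cite{BCG}. For $d=2$ one could combine \cite{BLMS} with the $\varepsilon$-net theorem to reach the density $C/|x|$ with an unspecified constant $C$. Because of (\ref{thin}) this route is closed for $d\ge3$. In higher dimension the known results bound from below the number of sites where a solution is nonzero or not too small, see Li and Zhang \cite{LZ}, Wang \cite{W} and Liu, Shi and Zhang \cite{LSZ}. In the probabilistic unique continuation theorems of Ding and Smart \cite{DS} and of Li, Liu and Zhang \cite{LLZ} it is the equation which is random, and in Bou-Rabee \cite{B} it is the solution. Sets which determine a harmonic function in a finite domain are studied in \cite{RRW} and \cite{GM}.

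Some of our tools have close relatives. The count (\ref{count}) is of the kind used for linear codes on the erasure channel, see \cite{AKB}. Following the trace of a resolvent under rank one updates is the idea of Batson, Spielman and Srivastava \cite{BSS}. Lemma \ref{nodal} is a variant of the planar level set argument of \cite{BCD} and \cite{BCG}. Lemma \ref{descartes} is a crude form of the degree bounds for multiples of $z_1+z_2+z_3$ in Lebl and Peters \cite{LP}. We prove all that we need from these ideas. The only result taken from the literature, besides textbook facts, is Heilbronn's theorem \cite{H}: a harmonic function on $\Z^d$ with polynomial growth is a polynomial.

\smallskip

Section \ref{sect-results} contains the statements. The trace estimates are in Section \ref{sect-trace}, and the Liouville theorem is deduced from them in Section \ref{sect-growth}. In Section \ref{sect-sparse} we prove the converse, first in the plane and then for $d\ge3$. The two lemmas on signs are gathered in the Appendix.

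\section{Criterion for the Liouville property of a random set}

\subsection{Notation and main results}\label{sect-results}

Throughout $d\ge2$ and all functions are real valued. We write $x\sim y$ if $|x-y|=1$, and
\begin{equation*}
\Delta u(x)=\sum_{y\sim x}(u(y)-u(x)).
\end{equation*}
A function is harmonic at $x$ if $\Delta u(x)=0$. We denote by $\mathcal H_N$ the space of the functions on $B_N$ which are harmonic at each site of $B_{N-1}$. Restriction to $S_N$ is an isomorphism from $\mathcal H_N$ onto $\R^{S_N}$. The cardinality $\#S_N$ is nondecreasing in $N$ and at most $CN^{d-1}$.

A subset of $\Z^d$ is a \emph{Liouville set} if every harmonic function on $\Z^d$ which is bounded on it is constant. It is a \emph{uniqueness set} if every harmonic function on $\Z^d$ which vanishes on it is zero. Every Liouville set is a uniqueness set.

Given $p:\Z^d\to[0,1]$, we denote by $\X$ the random set which contains each site $x$ with probability $p(x)$, independently of the other sites.

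\begin{theorem}\label{main}
i) Suppose that
\begin{equation*}
\liminf_{|x|\to\infty}|x|\,p(x)>d-1 .
\end{equation*}
Then almost surely $\X$ is a Liouville set. More generally, almost surely the following holds for every integer $m\ge0$: a harmonic function which is $O(1+|x|^m)$ on $\X$ is a polynomial of degree at most $m$.

ii) There exists $c_d>0$, depending only on $d$, such that if
\begin{equation*}
\limsup_{|x|\to\infty}|x|\,p(x)<c_d ,
\end{equation*}
then almost surely $\X$ is not a uniqueness set, and so not a Liouville set.
\end{theorem}

Point i) is proved in Section \ref{sect-growth} and point ii) in Section \ref{sect-sparse}. Behind i) there is an inequality in finite volume. The maximum over an empty set is taken to be zero.

\begin{theorem}\label{sampling}
Let $1\le n\le N$ and $t_n,\dots,t_N\ge0$, and put $T=t_n+\dots+t_N$. Suppose that $p(x)\ge1-e^{-t_k}$ for $x\in S_k$, $n\le k\le N$. Let $\theta,\delta\in(0,1)$. Then, with probability at least
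\begin{equation*}
1-\delta-2\,\#S_N\,e^{-\theta T},
\end{equation*}
every $u\in\mathcal H_N$ satisfies
\begin{equation}
\max_{B_n}u^2\le\frac{\#S_N\,e^{\theta T}}{(1-\theta)\delta}\times\max\{u(y)^2:\ y\in\X,\ n\le|y|\le N\}.  \label{samp}
\end{equation}
\end{theorem}

\textbf{Example 1.} \emph{Let $p(x)=p\in(0,1)$. However small $p$ is, $\X$ is almost surely a Liouville set, in every dimension. Moreover a thin layer is enough. Take $\theta=1/2$, $\delta=n^{-2}$ and $N=n+\lceil K\ln n\rceil$, with $K=K(d,p)$ large. Then, with probability $1-O(n^{-2})$, the maximum on $B_n$ of any $|u|$, $u\in\mathcal H_N$, is at most a fixed power of $n$ times its maximum on the points of $\X$ in the layer $n\le|y|\le N$.}

\medskip

\textbf{Example 2.} \emph{Let $p(x)=\min(1,c|x|^{-\alpha})$ with $c>0$. Then $\X$ is almost surely a Liouville set if $\alpha<1$, and almost surely not a uniqueness set if $\alpha>1$. For $\alpha=1$ the first behaviour occurs for $c>d-1$ and the second one for $c<c_d$. So vanishing and boundedness have the same critical order. At this order $\X$ has about as many points in $B_N$ as there are sites in $S_N$.}

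\begin{remark}
We determine the order of the critical density, but not the exact constant. For $p(x)=c/|x|$ the expected number of points of $\X$ in $B_N$ is asymptotic to $\frac c{d-1}\dim\mathcal H_N$. So we expect that ii) holds with $c_d=d-1$, but we do not prove this, and our $c_d$ is not explicit for $d\ge3$. We also do not know if boundedness on $\X$ may be replaced by positivity in i).
\end{remark}

\begin{remark}
The proof of (\ref{count}) uses only the maximum principle, so it is valid on any infinite connected locally finite graph. In particular, on a graph of subexponential growth, a Bernoulli set of any positive density is almost surely a uniqueness set.
\end{remark}

\subsection{Quadratic forms and trace estimates}\label{sect-trace}

We fix $N$ and a scalar product on $\mathcal H_N$, and we identify quadratic forms on $\mathcal H_N$ with symmetric operators. For $0\le k\le N$ we put
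\begin{equation*}
A_k(u)=\sum_{y\in S_k}u(y)^2 .
\end{equation*}

\begin{lemma}\label{mono}
One has $A_{k-1}\le A_k$ for $1\le k\le N$.
\end{lemma}

\textbf{Proof}. Let $G$ be the Green function of the simple random walk killed when it leaves $B_{k-1}$. For $x\in B_{k-1}$ and $y\in S_k$, the probability that the walk started at $x$ exits at $y$ is
\begin{equation*}
H(x,y)=\frac1{2d}\sum_{z\in B_{k-1},\,z\sim y}G(x,z).
\end{equation*}
We have $u(x)=\sum_yH(x,y)u(y)$, so Jensen's inequality gives $u(x)^2\le\sum_yH(x,y)u(y)^2$. It remains to check that $\sum_{x\in S_{k-1}}H(x,y)\le1$.

Each site of $S_{k-1}$ has at least $d$ neighbours in $S_k$. So at each visit to $S_{k-1}$ the walk is killed with probability at least $1/2$, and $\sum_{x\in S_{k-1}}G(z,x)\le2$ for every $z$. Since $G$ is symmetric and $y$ has at most $d$ neighbours in $B_{k-1}$, the claim follows. $\square$

\smallskip

For a nonnegative form $A$ and a positive definite form $Q$ we define
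\begin{equation*}
\Phi(A,Q)=\tr\big(A(A+Q)^{-1}\big)=\dim\mathcal H_N-\tr\big(Q(A+Q)^{-1}\big).
\end{equation*}
Roughly, $\Phi(A,Q)$ is the number of directions in which $A$ is larger than $Q$. The two expressions show that $0\le\Phi\le\#S_N$, that $\Phi$ is nonincreasing in $Q$, and that it is nondecreasing in $A$. Moreover
\begin{equation}
\Phi(A,Q)\le\tfrac12\quad\Longrightarrow\quad A\le Q,  \label{half}
\end{equation}
because in this case all the eigenvalues of $(A+Q)^{-1/2}A(A+Q)^{-1/2}$ are at most $1/2$. We denote by $q_y$ the form $u\mapsto u(y)^2$.

\begin{lemma}\label{drift}
Let $\theta\in(0,1)$ and $\lambda=\theta/(1-\theta)$. For every $k\le N$ and every positive definite $Q$,
\begin{equation}
\frac{d}{ds}\Phi(A_k,e^{\theta s}Q)\Big|_{s=0}+\sum_{y\in S_k}\big(\Phi(A_k,Q+\lambda q_y)-\Phi(A_k,Q)\big)\le-\theta\,\Phi(A_k,Q).  \label{gen}
\end{equation}
\end{lemma}

\textbf{Proof}. Let $L:\mathcal H_N\to\R^{S_k}$ be the restriction map, so that $A_k=L^*L$. We put
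\begin{equation*}
\Sigma=L(A_k+Q)^{-1}L^* .
\end{equation*}
Then $0\le\Sigma\le I$ and $\Phi(A_k,Q)=\tr\Sigma$. The derivative in (\ref{gen}) is equal to
\begin{equation*}
-\theta\tr\big(L(A_k+Q)^{-1}Q(A_k+Q)^{-1}L^*\big)=-\theta\tr(\Sigma-\Sigma^2).
\end{equation*}
By the Sherman--Morrison formula and the bound $\Sigma_{yy}\le1$,
\begin{equation*}
\Phi(A_k,Q+\lambda q_y)-\Phi(A_k,Q)=-\frac{\lambda(\Sigma^2)_{yy}}{1+\lambda\Sigma_{yy}}\le-\theta(\Sigma^2)_{yy}.
\end{equation*}
So the sum in (\ref{gen}) is at most $-\theta\tr\Sigma^2$, and the two terms add up to at most $-\theta\tr\Sigma$. $\square$

\smallskip

The two terms in (\ref{gen}) have different roles. New sites act on the eigenvalues of $\Sigma$ close to one, that is, on the uncontrolled directions. The dilation of $Q$ takes care of the small eigenvalues.

\subsection{Growth estimates}\label{sect-growth}

\textbf{Proof of Theorem \ref{sampling}.} \textbf{Step 1. Exploration from the outside.} We cut $[0,T]$ into consecutive intervals $I_N,I_{N-1},\dots,I_n$ of lengths $t_N,t_{N-1},\dots,t_n$. During $I_k$ each site of $S_k$ rings according to a Poisson process of rate one, and these processes are independent. Let $(s_i,y_i)$ be the times and sites of the rings. A site of $S_k$ rings at least once with probability $1-e^{-t_k}$. So we may couple the rings with $\X$ in such a way that all the $y_i$ belong to $\X$.

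With $\lambda=\theta/(1-\theta)$ and $\varepsilon>0$ we define
\begin{equation*}
Q_\varepsilon(s)=e^{\theta s}\Big(\varepsilon A_N+\lambda\sum_{s_i\le s}e^{-\theta s_i}q_{y_i}\Big),\qquad 0\le s\le T .
\end{equation*}
This form is positive definite, since $A_N$ is.

\smallskip

\textbf{Step 2. Decay of the trace.} Between two rings $Q_\varepsilon$ is dilated at rate $\theta$, and when $y$ rings it jumps by $\lambda q_y$. So during $I_k$ the left hand side of (\ref{gen}) is the generator of this Markov process applied to $\Phi(A_k,\cdot)$. The jump rate is finite, and $\Phi$ and its derivative along the dilations are bounded. By Dynkin's formula and Lemma \ref{drift}, the process $e^{\theta s}\Phi(A_k,Q_\varepsilon(s))$ is a supermartingale on $I_k$.

At the end of $I_k$, for $k>n$, we replace $A_k$ by $A_{k-1}$. By Lemma \ref{mono} this does not increase $\Phi$. Therefore
\begin{equation*}
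\E\,\Phi(A_n,Q_\varepsilon(T))\le\#S_N\,e^{-\theta T}.
\end{equation*}
As $\varepsilon\downarrow0$ the variable $\Phi(A_n,Q_\varepsilon(T))$ increases, and its limit satisfies the same bound. By Markov's inequality and (\ref{half}), outside an event of probability at most $2\,\#S_N e^{-\theta T}$ one has $A_n\le Q_\varepsilon(T)$ for all $\varepsilon>0$. Letting $\varepsilon\to0$ we obtain
\begin{equation}
A_n(u)\le e^{\theta T}\lambda\sum_ie^{-\theta s_i}u(y_i)^2\qquad\text{for every }u\in\mathcal H_N .  \label{An}
\end{equation}

\textbf{Step 3. The weights.} At any time the total rate of the rings is at most $\#S_N$, so
\begin{equation*}
\E\Big(\lambda\sum_ie^{-\theta s_i}\Big)\le\lambda\,\#S_N\int_0^\infty e^{-\theta s}ds=\frac{\#S_N}{1-\theta}.
\end{equation*}
Hence $\lambda\sum_ie^{-\theta s_i}\le\#S_N/((1-\theta)\delta)$ outside an event of probability at most $\delta$. By the maximum principle $\max_{B_n}u^2\le A_n(u)$, and (\ref{samp}) follows from (\ref{An}). $\square$

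\medskip

\textbf{Proof of Theorem \ref{main} i).} \textbf{Step 1. The balance.} We fix $c$ with $d-1<c<\liminf|x|p(x)$, and then $\theta\in(0,1)$ with $\theta c>d-1$. We choose an integer $K\ge2$ such that
\begin{equation*}
\theta c(K-1)-K(d-1)\ge2 .
\end{equation*}
For large $n$ we may use Theorem \ref{sampling} with $N=n^K$, $t_k=c/k$ and $\delta=n^{-2}$, because $1-e^{-c/k}\le c/k$. Here
\begin{equation*}
c(K-1)\ln n\le T\le c(K-1)\ln n+c .
\end{equation*}
So the exceptional probability is $O(n^{-2})$, and the constant in (\ref{samp}) is at most $n^{2K'}$ for some $K'$ independent of $n$. By the Borel--Cantelli lemma, almost surely there exists $n_0$ such that, for all $n\ge n_0$ and all harmonic functions $u$ on $\Z^d$,
\begin{equation}
\max_{B_n}|u|\le n^{K'}\max_{\X\cap B_{n^K}}|u| .  \label{poly}
\end{equation}

\textbf{Step 2. Conclusion.} Consider the open cones of $\R^d$ generated by the balls with rational centre and radius. For each such cone $\Gamma$ one has $\sum_{x\in\Gamma\cap\Z^d}p(x)=\infty$. So almost surely $\X$ has infinitely many points in each of them.

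We fix a realization with this property and with (\ref{poly}). Let $u$ be harmonic, nonzero, and $O(1+|x|^m)$ on $\X$. By (\ref{poly}) it has polynomial growth on $\Z^d$, so it is a polynomial by \cite{H}. Let $m'$ be its degree. Its leading homogeneous part does not vanish on some closed rational ball which avoids the origin. On the corresponding cone $|u(x)|\ge a|x|^{m'}$ for some $a>0$ and all large $|x|$. This cone contains infinitely many points of $\X$, so $m'\le m$. $\square$

\section{Sparse sets}\label{sect-sparse}

In this section distances and diameters refer to the norm $\|\cdot\|_\infty$, unless $|\cdot|$ is written.

\subsection{Duality and sparsity}

Let $\mathcal C$ be the space of the finitely supported functions on $\Z^d$, and let $\delta_y\in\mathcal C$ be the indicator of $y$. For $Y\subset\Z^d$ we denote by $\mathcal C(Y)$ the space of the elements of $\mathcal C$ supported in $Y$. In order to prove that $\X$ is not a uniqueness set, it is enough to find $x_0$ such that
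\begin{equation}
\delta_{x_0}\notin\Delta\mathcal C+\mathcal C(\X).  \label{dual}
\end{equation}
Indeed, there is then a linear form $\ell$ on $\mathcal C$ which vanishes on the right hand side and satisfies $\ell(\delta_{x_0})=1$. The function $u(x)=\ell(\delta_x)$ vanishes on $\X$ and $u(x_0)=1$. It is harmonic because $\Delta u(x)=\ell(\Delta\delta_x)=0$.

\smallskip

We put $\Pi=\Z^2$ if $d=2$, and
\begin{equation*}
\Pi=\{y\in\Z^d:\ y_1+y_2+y_3=0,\ y_4=\dots=y_d=0\}\quad\text{if }d\ge3 .
\end{equation*}
A \emph{plane} is a translate of $\Pi$. For integers $\rho\ge0$ and $r\ge1$ we consider the thickened planar discs
\begin{equation*}
D_\rho(x,r)=\{x+y+z:\ y\in\Pi,\ \|y\|_\infty\le r,\ z\in\Z^d,\ \|z\|_\infty\le\rho\}.
\end{equation*}

\begin{lemma}\label{sparse}
Let $\rho\ge0$ and $M\ge1$ be integers. There exists $c=c(d,\rho,M)>0$ with the following property. Suppose that $p(x)\le c/(1+|x|)$ outside a finite set $F$. Then almost surely, for all $x$ with $|x|$ large enough and all $r\ge1$,
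\begin{equation}
\#\big((\X\setminus F)\cap D_\rho(x,r)\big)<\max\Big(\frac rM,\,d+1\Big).  \label{few}
\end{equation}
Moreover, for any fixed $R$, almost surely there are infinitely many sites $(k,0,\dots,0)$, $k\ge1$, at distance more than $R$ from $\X$.
\end{lemma}

\textbf{Proof}. We first check that, with $C=C(d,\rho)$,
\begin{equation*}
\sum_{y\in D_\rho(x,r)}\frac1{1+|y|}\le\frac{Cr^2}{r+|x|}.
\end{equation*}
If $|x|\ge2d(r+\rho)$, then the sum has $O(r^2)$ terms and $|y|\ge|x|/2$ in each of them. Otherwise $|y|\le3d(r+\rho)$, and $D_\rho(x,r)$ is covered by $(2\rho+1)^d$ planes. A plane has at most $(2s+1)^2$ points with $|y|\le s$, so the sum is $O(r)$, which gives the claim in this case too.

A sum of independent Bernoulli variables with total mean $\mu$ is at least $k$ with probability at most $\mu^k/k!\le(e\mu/k)^k$. We take $c=1/(2eMC)$ and $k=\lceil r/M\rceil$. For $r\ge M(d+1)$ it follows that (\ref{few}) fails with probability at most
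\begin{equation*}
\Big(\frac{r}{2(r+|x|)}\Big)^{k}\le2^{-r/M}\Big(\frac r{r+|x|}\Big)^{d+1}.
\end{equation*}
The sum over $x\in\Z^d$ is $O(r^d2^{-r/M})$, which is summable in $r$. So almost surely (\ref{few}) fails for only finitely many pairs $(x,r)$ with $r\ge M(d+1)$. For smaller $r$ it follows from the case $r=M(d+1)$.

Finally, the probability that $(k,0,\dots,0)$ is at distance more than $R$ from $\X$ tends to one as $k\to\infty$. This gives the last statement. $\square$

\subsection{The planar case}

\textbf{Proof of Theorem \ref{main} ii) for $d=2$.} We take for $c_2$ the constant of Lemma \ref{sparse} with $\rho=0$ and $M=24$. The hypothesis of that lemma then holds for some finite $F$. Here $D_0(x,r)$ is the square of centre $x$ and radius $r$.

We choose $x_0$ at distance more than $72$ from $\X$. We take it so far from the origin that (\ref{few}) holds at $x_0$, and that $D_0(x_0,r)$ meets $F$ only if $r\ge24\,\#F$. Then
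\begin{equation}
\#\big(\X\cap D_0(x_0,r)\big)<\frac r{12}\qquad\text{for every }r\ge1 .  \label{plane}
\end{equation}

Suppose that (\ref{dual}) fails. Then there exists $f\in\mathcal C$ such that $\Delta f(x_0)=1$ and $\supp\Delta f\subset\X\cup\{x_0\}$. We join two points $x,x'$ of $\supp f$ if $|x-x'|\le2$. The restrictions of $f$ to the connected components have Laplacians with disjoint supports. So we may assume that there is only one component.

Let $L$ be the larger of the number of rows and the number of columns which meet $\supp f$. Then $\diam(\supp f)\le2(L-1)$, and so $\supp\Delta f\subset D_0(x_0,2L)$. By Lemma \ref{nodal} in the Appendix, $\supp\Delta f$ has at least $L/3$ points. It also has at least two points, because $\sum_x\Delta f(x)=0$. Hence
\begin{equation*}
\#\big(\X\cap D_0(x_0,2L)\big)\ge\max\Big(\frac L3-1,\,1\Big)\ge\frac L6,
\end{equation*}
which contradicts (\ref{plane}). $\square$

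\subsection{The case of higher dimension}

From now on $d\ge3$. There is no planarity, but the leading part of $\Delta$ in a suitable direction is a two dimensional operator. We call $h(x)=x_1+x_2+x_3$ the \emph{level} of $x$, and we define
\begin{equation*}
Pf(x)=f(x-e_1)+f(x-e_2)+f(x-e_3).
\end{equation*}
If $f$ is supported on level $j-1$, then $Pf$ is supported on level $j$ and $\Delta f-Pf$ is supported on the levels $j-1$ and $j-2$. When $\mathcal C$ is identified with the ring of Laurent polynomials, $P$ is the multiplication by $z_1+z_2+z_3$. So $P$ is injective on $\mathcal C$, and no $\delta_x$ belongs to $P\mathcal C$. We consider the increasing family of subspaces
\begin{equation*}
\mathcal N_j=\Delta\mathcal C+\mathcal C(\{h\le j\}),\qquad j\in\Z .
\end{equation*}

\begin{lemma}\label{top}
Let $\gamma\in\mathcal C$ be supported on level $j$. Then $\gamma\in\mathcal N_{j-1}$ if and only if $\gamma\in P\mathcal C$.
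\end{lemma}

\textbf{Proof}. We denote by $f^i$ the part of $f$ on level $i$. If $\gamma=Pf$, then $\gamma=Pf^{j-1}$, and this differs from $\Delta f^{j-1}$ by a function supported in $\{h\le j-1\}$.

Conversely, let $\gamma=\Delta f+\varphi$ with $\varphi$ supported in $\{h\le j-1\}$. If $f=0$ then $\gamma=0$. Otherwise let $i$ be the highest level with $f^i\ne0$. The part of $\Delta f$ on level $i+1$ is $Pf^i\neq0$, so $i\le j-1$. Comparing the parts on level $j$ we get $\gamma=Pf^{j-1}$. $\square$

\smallskip

A few nearby points of $\X$ may support an element of $P\mathcal C$, and then one has to look at lower levels. The next lemma says that this search remains local.

\begin{lemma}\label{leading}
There exists a nondecreasing integer valued function $\varrho(r)\ge0$, depending only on $d$, with the following property. Let $Y$ be a finite set of diameter at most $r$, let $j\in\Z$ and let $g\in\mathcal C(Y)\cap\mathcal N_j$. Then there exists $\gamma\in\mathcal C$, supported on level $j$ and within distance $\varrho(r)$ of $Y$, such that $g-\gamma\in\mathcal N_{j-1}$.
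\end{lemma}

\textbf{Proof}. We fix $Y$. The spaces $\mathcal C(Y)\cap\mathcal N_j$ increase with $j$ inside a finite dimensional space. So they coincide with $\mathcal C(Y)\cap\mathcal N_{j-1}$ for all but finitely many $j$, and in that case $\gamma=0$ works.

For each remaining $j$ we choose a basis of $\mathcal C(Y)\cap\mathcal N_j$. Since $\mathcal N_j=\mathcal N_{j-1}+\mathcal C(\{h=j\})$, we can choose a function $\gamma$ on level $j$ for each element of the basis, and then extend by linearity. Only finitely many finitely supported functions have been chosen, so they are all supported within a finite distance of $Y$.

Translation by $a$ maps $\mathcal N_j$ onto $\mathcal N_{j+h(a)}$. Up to translation there are only finitely many sets of diameter at most $r$, and the lemma follows. $\square$

\medskip

\textbf{Proof of Theorem \ref{main} ii) for $d\ge3$.} \textbf{Step 1. The constants.} We put $r_1=1$ and, for $i=1,\dots,d$,
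\begin{equation*}
\rho_i=\varrho(dr_i),\qquad m_i=d(2\rho_i+1)^d,\qquad r_{i+1}=r_i+2\rho_i+2(d+2)m_i .
\end{equation*}
These sequences are nondecreasing and depend only on $d$. We take for $c_d$ the constant of Lemma \ref{sparse} with
\begin{equation*}
\rho=dr_{d+1},\qquad M=4m_d .
\end{equation*}
Notice that $\rho\ge\rho_i$ for all $i$.

Under the hypothesis of the theorem, Lemma \ref{sparse} applies with some finite $F$. So almost surely we may fix an integer $j_0\ge1$ such that $F\subset\{h\le j_0\}$ and (\ref{few}) holds for all $x$ with $h(x)>j_0$. We may also fix $x_0$ with $h(x_0)>j_0$, at distance more than $r_{d+1}$ from $\X$. We put
\begin{equation*}
\X_+=\X\cap\{h>j_0\},\qquad\X_*=\X_+\cup\{x_0\}.
\end{equation*}
Then
\begin{equation}
\#\big(\X_+\cap D_\rho(x,r)\big)<\max\Big(\frac rM,\,d+1\Big)\qquad\text{if }h(x)>j_0,\ r\ge1 .  \label{few2}
\end{equation}

\textbf{Step 2. Clusters.} For $1\le i\le d+1$, let $G_i$ be the graph on $\X_*$ in which two points are joined if their distance is at most $r_i$. The point $x_0$ is isolated in all these graphs. Every component has at most $d$ points. Otherwise $d+1$ points of $\X_+$ would lie within distance $dr_{d+1}=\rho$ of one of them, contrary to (\ref{few2}) with $r=1$.

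We say that a set is stable of rank $i\le d$ if it is a component of both $G_i$ and $G_{i+1}$. The $d+1$ components which contain a given point are nested and have between $1$ and $d$ elements, so two consecutive ones coincide. Thus every point belongs to a stable set. Two stable sets are either disjoint or nested, so the maximal ones form a partition of $\X_*$. We call them \emph{clusters}, and we fix a rank for each of them.

A cluster of rank $i$ has at most $d$ points, its diameter is at most $dr_i$, and it is at distance more than $r_{i+1}$ from the rest of $\X_*$. One of the clusters is $\{x_0\}$.

\smallskip

\textbf{Step 3. The leading part of a relation.} Suppose that (\ref{dual}) fails. Since $\mathcal C(\X\setminus\X_+)\subset\mathcal N_{j_0}$, we obtain a finite sum over clusters
\begin{equation*}
\sum_Yg_Y\in\mathcal N_{j_0},\qquad g_Y\in\mathcal C(Y),\qquad g_{\{x_0\}}=\delta_{x_0}.
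\end{equation*}
By Lemma \ref{top}, $\delta_{x_0}\notin\mathcal N_{h(x_0)-1}$. So there is a smallest $j$ such that all the $g_Y$ belong to $\mathcal N_j$, and $j\ge h(x_0)>j_0$.

Lemma \ref{leading} provides functions $\gamma_Y$ on level $j$ such that $g_Y-\gamma_Y\in\mathcal N_{j-1}$. If $Y$ has rank $i$, then $\gamma_Y$ is supported within distance $\rho_i$ of $Y$, and so on at most $m_i$ points. Since $r_{i+1}>2\rho_i$, the supports of the $\gamma_Y$ are disjoint. Their sum $\gamma$ belongs to $\mathcal N_{j-1}$, hence to $P\mathcal C$ by Lemma \ref{top}.

We now use Lemma \ref{descartes} in the Appendix. It gives a decomposition $\gamma=\sum_\alpha\gamma^\alpha$ into elements of $P\mathcal C$ with disjoint supports. Each $\gamma^\alpha$ is supported in a plane and satisfies
\begin{equation}
\#\supp\gamma^\alpha\ge\tfrac12\diam(\supp\gamma^\alpha).  \label{long}
\end{equation}
Suppose that the support of each $\gamma^\alpha$ meets the support of only one $\gamma_Y$. Then each $\gamma_Y$ is a sum of some of the $\gamma^\alpha$, so it belongs to $P\mathcal C$, and by Lemma \ref{top} to $\mathcal N_{j-1}$. Then all the $g_Y$ belong to $\mathcal N_{j-1}$, contrary to the choice of $j$. So there exists $\alpha$ such that $\supp\gamma^\alpha$ meets $\supp\gamma_Y$ for $k\ge2$ clusters $Y$.

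\smallskip

\textbf{Step 4. Counting.} Let $i$ be the largest rank of these $k$ clusters and let $r=\diam(\supp\gamma^\alpha)$. A cluster of rank $i$ is at distance more than $r_{i+1}$ from the other ones, so
\begin{equation*}
r\ge r_{i+1}-2\rho_i\ge2(d+2)m_i .
\end{equation*}
On the other hand (\ref{long}) gives $km_i\ge r/2$. Therefore
\begin{equation*}
k\ge d+2\qquad\text{and}\qquad k\ge\frac r{2m_d}.
\end{equation*}
Take $x\in\supp\gamma^\alpha$, so that $h(x)=j>j_0$. Each of the $k$ clusters has a point within distance $\rho_i\le\rho$ of $\supp\gamma^\alpha$, hence a point in $D_\rho(x,r)$. At most one of these points is $x_0$. So
\begin{equation*}
\#\big(\X_+\cap D_\rho(x,r)\big)\ge k-1\ge\max\Big(d+1,\,\frac k2\Big)\ge\max\Big(d+1,\,\frac rM\Big).
\end{equation*}
This contradicts (\ref{few2}), and (\ref{dual}) is proved. $\square$

\section{Appendix}

\subsection{Nodal domains}

\begin{lemma}\label{nodal}
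Let $f\ne0$ be a finitely supported function on $\Z^2$ whose support meets $L$ rows. Then $\#\supp\Delta f\ge L/3$. The same holds for columns.
\end{lemma}

\textbf{Proof}. Put $t=\#\supp\Delta f$. A nodal domain is a connected component, for nearest neighbour adjacency, of $\{f>0\}$ or of $\{f<0\}$. Let $\nu$ be the number of nodal domains. In each of them consider a rightmost point among those where $|f|$ is maximal. At this point $\Delta f\ne0$, so $\nu\le t$.

In each of the $L$ rows, let $q$ be the site immediately to the right of the last point of $\supp f$. Let $n$ be the number of these sites at which $\Delta f(q)=0$, so that $L-n\le t$. At such a site $f(q)=0$, while $f$ is nonzero at the left neighbour. So $q$ has two neighbours at which $f$ has opposite signs. We join $q$ to these two neighbours, and to the point at infinity by the horizontal half line going to the right.

These half lines lie in different rows and avoid $\supp f$, so nothing crosses. Contracting each nodal domain to a point, we obtain a simple bipartite graph drawn on the sphere. One class of vertices consists of the $n$ sites $q$, and the other one of the $\nu$ nodal domains and the point at infinity. There are $3n$ edges. If $n\ge1$, Euler's formula gives $3n\le2(n+\nu+1)-4$. So in any case $n\le2\nu\le2t$, and $L\le3t$. $\square$

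\subsection{Sign changes}

For a real Laurent polynomial $F(\tau)$, let $v(F)$ be the number of sign changes in the sequence of its nonzero coefficients, with $v(0)=0$. Modifying one coefficient changes $v$ by at most $2$. We also use the inequality behind Descartes' rule of signs:
\begin{equation}
v((1-\tau)F)\ge v(F)+1\qquad\text{if }F\ne0 .  \label{rule}
\end{equation}
To see it, choose $v(F)+1$ coefficients of $F$ with alternating signs, and add a zero coefficient far on each side. The $v(F)+2$ successive increments have alternating signs. They are sums of coefficients of $(1-\tau)F$ over consecutive disjoint blocks, and each block contains a coefficient with the sign of its sum.

\begin{lemma}\label{descartes}
Let $d\ge3$. Every $\gamma\in P\mathcal C$ is a finite sum of elements $\gamma^\alpha\in P\mathcal C$ with disjoint supports, such that each $\gamma^\alpha$ is supported in a plane and satisfies (\ref{long}).
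\end{lemma}

\textbf{Proof}. Let $\gamma=Pf$. We join two points of $\supp f$ if their difference is $e_a-e_b$ with $a,b\in\{1,2,3\}$. Let $f^\alpha$ be the restrictions of $f$ to the connected components, and let $\gamma^\alpha=Pf^\alpha$. The sets $\supp f^\alpha+\{e_1,e_2,e_3\}$ are disjoint, and each of them lies in a plane.

We fix $\alpha$. For $a\in\{1,2,3\}$, the values of $x_a$ on $\supp f^\alpha$ form an interval of integers, whose cardinality we denote by $L_a$. Then $\diam(\supp\gamma^\alpha)\le\max_aL_a$. By symmetry it is enough to prove that $L_3\le2\,\#\supp\gamma^\alpha$.

A point of a given plane is determined by $x_1$ and $x_3$. We put
\begin{equation*}
F_k(\tau)=\sum_{x:\,x_3=k}f^\alpha(x)(-\tau)^{x_1},\qquad\Gamma_k(\tau)=\sum_{x:\,x_3=k}\gamma^\alpha(x)(-\tau)^{x_1},
\end{equation*}
and we denote by $n_k$ the number of nonzero coefficients of $\Gamma_k$. The equation $\gamma^\alpha=Pf^\alpha$ reads
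\begin{equation*}
F_{k-1}=\Gamma_k-(1-\tau)F_k .
\end{equation*}
By (\ref{rule}) it follows that
\begin{equation*}
v(F_{k-1})\ge v(F_k)+1_{\{F_k\ne0\}}-2n_k .
\end{equation*}
We sum over $k\in\Z$. Since $F_k=0$ for large $|k|$, the terms $v(F_k)$ cancel, and we obtain $L_3\le2\sum_kn_k=2\,\#\supp\gamma^\alpha$. $\square$

\end{document}
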